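\documentclass[reqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ff}{\mathsf{f}_3}
\newcommand{\LL}{{\rm L}}
\newcommand{\WW}{{\rm W}}
\newcommand{\Wiso}{\WW^{2,2}_{\rm iso}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[A short derivation of the Kirchhoff model for heterogeneous plates]
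{Heterogeneous elastic plates with spontaneous curvature: a short derivation of the Kirchhoff model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agostiniani, Lucantonio and Lu\v ci\'c that identifies the Kirchhoff $\Gamma$-limit of a thin sheet whose spontaneous strain varies both in plane and across the thickness. Compactness and the lower bound follow from one estimate on translations of the deformation gradient, which we prove directly, without the geometric rigidity theorem or Korn's inequality. The recovery sequence is obtained by averaging the limiting isometry over discs of radius equal to the thickness. No approximation by smooth isometries is needed, and the mid-plane only has to be a simply connected Lipschitz domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin sheet whose layers swell by different amounts bends without any applied load. This effect is used to design gel films that fold into a prescribed shape, and it calls for plate models whose preferred curvature can be computed from the bulk material. Agostiniani, Lucantonio and Lu\v ci\'c \cite{ALL} obtained such a model for a sheet $\Omega_h=\omega\times(-h/2,h/2)$ whose energy density vanishes, up to rotations, at the \emph{spontaneous stretch}
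\[
\I_3+hB(z',z_3/h)+o(h),\qquad z=(z',z_3)\in\Omega_h .
\]
Let $\check B$ be the in-plane block of $B$, and suppose that its thickness average $D_{\min}$ satisfies
\begin{equation}\label{compat}
\curl(\curl D_{\min})=0\qquad\text{in the sense of distributions on }\omega .
\end{equation}
Their main result, \cite[Theorem 2.6]{ALL}, is that the energy per unit thickness, divided by $h^2$, $\Gamma$-converges to
\[
\frac1{24}\int_\omega Q_2\big({\rm A}_y-\overline A\big)\,\rmd x'+{\rm const.},
\qquad\quad \overline A(x')=12\int_{-1/2}^{1/2}t\,\check B(x',t)\,\rmd t .
\]
Here $y$ ranges over the $\WW^{2,2}$-isometric immersions of $\omega$ into $\R^3$, ${\rm A}_y$ is the second fundamental form, and $Q_2$ is the quadratic form in \eqref{Q2} below.

\smallskip

The proof in \cite{ALL} follows Schmidt \cite{Sch} and imports two substantial results. The first is the geometric rigidity theorem of Friesecke, James and M\"uller \cite{FJM}, together with its consequences for plates. The known proofs of this theorem that we are aware of, including the recent ones in \cite{Con} and \cite[Section 7.1]{CDM}, pass through a linearization and Korn's inequality. The second is Hornung's theorem \cite{Hor} on the density of smooth isometries, which rests on the fine structure of developable surfaces and requires an extra hypothesis on $\partial\omega$. An alternative to density, used in \cite{FJM,LP}, is a Lusin-type truncation of $y$ and of its normal, with a separate estimate on the exceptional set.

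Later papers enlarge the scope of the theorem. Lewicka and Lu\v ci\'c \cite{LL} allow a non-Euclidean metric at leading order. Padilla-Garza \cite{PG} removes \eqref{compat} by a wrinkling construction based on convex integration; see also \cite{BNPS}. All of them rely on geometric rigidity.

\smallskip

We prove the theorem of \cite{ALL}, and the accompanying compactness result, without either of the two imported theorems. The simplification has three parts.
\begin{itemize}
\item The Hessian of a harmonic map is bounded \emph{linearly} by its nonlinear strain, because Christoffel's formula expresses it through derivatives of that strain (Lemma \ref{harmonic}). This yields an estimate for translations of a deformation gradient (Lemma \ref{translations}), with no linearization, no Korn inequality and no analysis near the boundary.
\item The translation estimate gives both compactness and the form of the limiting strain. No field of approximating rotations is constructed.
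\item Averaging the frame $(\nabla'y\,|\,\nu)$ over discs of radius $h$ changes it by $o(h)$ in $\LL^2$ and keeps it uniformly close to $\SO(3)$ (Lemma \ref{averaging}). The usual ansatz can then be applied to an arbitrary $\WW^{2,2}$-isometry, with no exceptional set.
\end{itemize}
We use only textbook facts on Sobolev and harmonic functions. The least elementary one is the Lipschitz truncation lemma, stated in \eqref{truncation}.

Several ingredients are borrowed. The reduction to harmonic maps, the square-root bound \eqref{sqrt}, the difference quotients in $x_3$ and the cut-off in the lower bound come from \cite{FJM}. For the linear counterpart of Lemma \ref{harmonic}, see \cite[(2.64)]{Con}. Measuring the strain through the polar decomposition is standard, see for instance \cite{HNV}. The correctors in the ansatz are those of \cite{Sch,ALL}. That averages of a $\WW^{1,2}$ map of two variables stay close to its target is an observation of Schoen and Uhlenbeck \cite{SU}; it is applied to the regularity of isometric immersions in \cite[Section 4]{LPS}. Finally, we handle \eqref{compat} by the classical Airy stress function.

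\smallskip

Section \ref{derivation} contains the model, the statements and all the proofs. Section \ref{conclusions} comments on the scope of the argument.

\subsection{Notation}
We keep the notation of \cite{ALL} where possible, and write
\begin{itemize}
\item $\Omega:=\omega\times(-1/2,1/2)$, $x=(x',x_3)$ and $\ff:=(0,0,1)^\T$;
\item $\nabla'y:=(\partial_1y\,|\,\partial_2y)$ and $\nabla_hy:=(\nabla'y\,|\,h^{-1}\partial_3y)$;
\item $|F|$ for the Frobenius norm, $F_\sym$ for the symmetric part, and $\Sym(n)$ for the symmetric $n\times n$ matrices;
\item $\check F$ for the upper left $2\times2$ block of $F\in\R^{3\times3}$, and $\hat G$ for the extension by zeros of $G\in\R^{2\times2}$ to a $3\times3$ matrix;
\item $\dd(F):=\dist(F,\SO(3))$, so that $|F|\le\sqrt3+\dd(F)$;
\item $\Ball_r(p)$ for an open ball or disc, and $\Ball_r:=\Ball_r(0)$.
\end{itemize}
Constants $C$ may change from line to line and never depend on $h$. Limits are taken as $h\to0$.

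\section{The three-dimensional energy and its Kirchhoff limit}\label{derivation}

Let $\omega\subset\R^2$ be a bounded, simply connected Lipschitz domain. Let $B^h\to B$ in $\LL^\infty(\Omega,\Sym(3))$, and set $U^h:=\I_3+hB^h$.

\begin{defin}[Admissible energy densities]\label{admissible}
A family of Borel functions $W^h:\Omega\times\R^{3\times3}\to[0,+\infty]$ is \emph{admissible} if, for a.e.\ $x\in\Omega$ and all $F\in\R^{3\times3}$:
\begin{itemize}
\item[(i)] $W^h(x,RF)=W^h(x,F)$ for all $R\in\SO(3)$;
\item[(ii)] $W^h(x,\cdot)$ attains its minimum, equal to $0$, exactly on $\SO(3)U^h(x)$;
\item[(iii)] $\esssup_{x\in\Omega}\|W^h(x,\cdot)-W\|_{C^2(\overline{\mathcal U})}\to0$, for some open neighbourhood $\mathcal U$ of $\SO(3)$ and some $W\in C^2(\overline{\mathcal U})$;
\item[(iv)] $W^h(x,F)\ge c_0\dist^2\big(F,\SO(3)U^h(x)\big)$, with a fixed $c_0>0$.
\end{itemize}
\end{defin}

These are the hypotheses of \cite{ALL}. The value $0$ in (ii) is implicit there, as one sees by taking $F=0$ in \cite[Lemma 2.3]{ALL}. We fix an admissible family and set
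\[
\mathcal E^h(y):=\int_\Omega W^h(x,\nabla_hy)\,\rmd x,\qquad y\in\WW^{1,2}(\Omega,\R^3),
\]
\begin{equation}\label{Q2}
Q_3(F):=D^2W(\I_3)[F,F],\qquad Q_2(G):=\min_{c\in\R^3}Q_3(\hat G+c\otimes\ff).
\end{equation}
By (ii)--(iv), $W$ vanishes on $\SO(3)$ and $W\ge c_0\dd^2$ on $\mathcal U$. Thus $Q_3$ is nonnegative and vanishes on skew matrices, and $Q_3(F)=Q_3(F_\sym)\ge2c_0|F_\sym|^2$. It follows that $Q_2(G)=Q_2(G_\sym)$ and
\begin{equation}\label{relax}
Q_3(F)\ \ge\ \min_{c\in\R^3}Q_3(F+c\otimes\ff)\ =\ Q_2(\check F),
\end{equation}
where the minimizer $c=\ell(F)$ is unique and linear in $F$.

The function $W^h(x,\cdot)$ and its gradient vanish at $U^h(x)$. By (iii), its Hessian at $U^h(x)+F$ tends to $D^2W(\I_3)$ as $h+|F|\to0$, uniformly for a.e.\ $x$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
\big|W^h\big(x,U^h(x)+F\big)-\tfrac12Q_3(F)\big|\le\rho(h+|F|)\,|F|^2
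\end{equation}
for a.e.\ $x$ and small $h+|F|$, where $\rho$ is nondecreasing and $\rho(s)\to0$ as $s\to0$.

The density of the plate model is
\begin{equation}\label{Qbar}
\overline Q_2(x',G):=\min_{D\in\R^{2\times2}}\int_{-1/2}^{1/2}Q_2\big(D+tG-\check B(x',t)\big)\,\rmd t .
\end{equation}
The minimum is attained at $D_{\min}(x'):=\int_{-1/2}^{1/2}\check B(x',t)\,\rmd t$. Indeed, for this choice the argument of $Q_2$ has zero mean in $t$, so any other $D$ adds $Q_2(D-D_{\min})$ to the integral.

Let $\Wiso(\omega)$ be the set of $y\in\WW^{2,2}(\omega,\R^3)$ with $(\nabla'y)^\T\nabla'y=\I_2$ a.e., regarded also as functions on $\Omega$. For such $y$ we put $\nu:=\partial_1y\wedge\partial_2y$ and ${\rm A}_y:=(\nabla'y)^\T\nabla'\nu$. This matrix is symmetric, since its entries are $-\partial_{ij}y\cdot\nu$. The limiting functional on $\WW^{1,2}(\Omega,\R^3)$ is
\[
\mathcal E^0(y):=
\begin{cases}
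\dfrac12\displaystyle\int_\omega\overline Q_2\big(x',{\rm A}_y(x')\big)\,\rmd x' &\text{if }y\in\Wiso(\omega),\\[2mm]
+\infty&\text{otherwise.}
\end{cases}
\]

\medskip

Two lemmas prepare the compactness theorem.

\begin{lemma}\label{harmonic}
Let $u:\Ball_1\subset\R^3\to\R^3$ be harmonic and let $g:=(\nabla u)^\T\nabla u-\I_3$. Then $|\nabla^2u(0)|\le C\|g\|_{\LL^1(\Ball_1)}$, with a universal constant $C$.
\end{lemma}

\begin{proof}
Put $m:=\|g\|_{\LL^1(\Ball_1)}$. Since $\Delta g_{ij}=2\sum_k\partial_{ik}u\cdot\partial_{jk}u$, we have $|\Delta g|\le2|\nabla^2u|^2=\Delta\tr g$. Testing the last equality with a cut-off function gives $\int_{\Ball_{3/4}}|\nabla^2u|^2\le Cm$. By the mean value property of $\nabla^2u$,
\begin{equation}\label{sqrt}
|\Delta g|\le2|\nabla^2u|^2\le Cm\qquad\text{in }\Ball_{1/2}.
\end{equation}
In $\Ball_{1/2}$, therefore, $g$ is the sum of the Newtonian potential of $\Delta g$, whose $C^1$ norm is at most $Cm$, and of a harmonic function whose $\LL^1$ norm is at most $Cm$. Hence $|g(0)|+|\nabla g(0)|\le Cm$.

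If $|g(0)|\le1/2$, the singular values of $\nabla u(0)$ are at least $1/\sqrt2$. Then Christoffel's formula
\begin{equation}\label{christoffel}
2\,\partial_{ij}u\cdot\partial_ku=\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij}
\end{equation}
gives $|\nabla^2u(0)|\le C|\nabla g(0)|\le Cm$. If $|g(0)|>1/2$, then $m\ge1/C$, and \eqref{sqrt} gives $|\nabla^2u(0)|\le C\sqrt m\le Cm$.
\end{proof}

We recall the Lipschitz truncation lemma (see \cite[Section 6.6.3]{EG} or \cite[Proposition A.1]{FJM}). For every $v\in\WW^{1,2}(\Ball_3,\R^3)$ and $\lambda>0$ there is a Lipschitz map $\tilde v:\Ball_3\to\R^3$ such that, with a universal $C$,
\begin{equation}\label{truncation}
\|\nabla\tilde v\|_{\LL^\infty}\le C\lambda,\qquad\quad
\int_{\Ball_3}|\nabla v-\nabla\tilde v|^2\le C\int_{\{|\nabla v|>\lambda\}}|\nabla v|^2 .
\end{equation}

\begin{lemma}\label{translations}
Let $V\subset\R^3$ be open, $v\in\WW^{1,2}(V,\R^3)$ and $a\in\R^3$. If $K\subset V$ is measurable and $\dist(K,\partial V)\ge4|a|$, then, with a universal constant $C$,
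\[
\|\nabla v(\cdot+a)-\nabla v\|_{\LL^2(K)}\le C\,\|\dd(\nabla v)\|_{\LL^2(V)} .
\]
\end{lemma}

\begin{proof}
By scaling we may take $|a|=1$. It suffices to prove that
\begin{equation}\label{local}
\int_{\Ball_1(p)}|\nabla v(\cdot+a)-\nabla v|^2\le C\int_{\Ball_3(p)}\dd^2(\nabla v)
\qquad\text{whenever }\Ball_3(p)\subset V,
\end{equation}
since the lemma follows by integrating over $\{p:\dist(p,K)<1\}$ and using Fubini's theorem. Let $p=0$, write $\|\cdot\|$ for the norm of $\LL^2(\Ball_3)$, and put $\ep:=\|\dd(\nabla v)\|$.

Apply \eqref{truncation} with $\lambda=2\sqrt3$. As $|F|\le2\dd(F)$ for $|F|>\lambda$, we get $\|\nabla v-\nabla\tilde v\|\le C\ep$, and so $\|\dd(\nabla\tilde v)\|\le C\ep$. Let $u$ be the harmonic map with $\zeta:=\tilde v-u\in\WW^{1,2}_0(\Ball_3,\R^3)$. By Piola's identity ${\rm div}\cof\nabla\tilde v=0$,
\[
\|\nabla\zeta\|^2=\int_{\Ball_3}\nabla\tilde v:\nabla\zeta
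=\int_{\Ball_3}(\nabla\tilde v-\cof\nabla\tilde v):\nabla\zeta\le C\ep\,\|\nabla\zeta\|,
\]
because $F\mapsto F-\cof F$ vanishes on $\SO(3)$ and is Lipschitz on bounded sets. Thus
\begin{equation}\label{close}
\|\nabla v-\nabla u\|+\|\dd(\nabla u)\|\le C\ep .
\end{equation}
We also have $\|\nabla u\|\le\|\nabla\tilde v\|\le C$ and $|F^\T F-\I_3|\le(|F|+\sqrt3)\,\dd(F)$ for all $F$. Hence $(\nabla u)^\T\nabla u-\I_3$ has norm at most $C\ep$ in $\LL^1(\Ball_3)$. Lemma \ref{harmonic}, applied to the unit balls centred in $\Ball_2$, gives $|\nabla^2u|\le C\ep$ in $\Ball_2$. So $|\nabla u(\cdot+a)-\nabla u|\le C\ep$ in $\Ball_1$, which together with \eqref{close} proves \eqref{local}.
\end{proof}

\begin{thm}[Compactness]\label{compactness}
Suppose that $\mathcal E^h(y^h)\le Ch^2$ along a sequence $h\to0$. Then there is $y\in\Wiso(\omega)$ such that, along a subsequence, $\nabla_hy^h\to(\nabla'y\,|\,\nu)$ in $\LL^2(\Omega,\R^{3\times3})$.
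\end{thm}

\begin{proof}
Put $F^h:=\nabla_hy^h$. Since $\dd(F)\le\dist(F,\SO(3)U^h)+h|B^h|$, hypothesis (iv) gives
\begin{equation}\label{dist}
\|\dd(F^h)\|_{\LL^2(\Omega)}\le Ch .
\end{equation}
Let $K:=S\times(-\frac12+2\delta,\frac12-2\delta)$, with $S\Subset\omega$ open and $0<\delta<1/4$. We claim that, if $h$ and $\xi\in\R^3$ are small enough in terms of $K$, then
\begin{equation}\label{key}
\|F^h(\cdot+\xi)-F^h\|_{\LL^2(K)}\le\frac C\delta\,\big(|\xi'|+h\big),
\end{equation}
with $C$ independent of $K$.

Let $Tx:=(x',hx_3)$ and $v:=y^h\circ T^{-1}$, so that $F^h=(\nabla v)\circ T$. For small $h$ and $\xi$, the sets $T(K+t\xi)$, $0\le t\le1$, lie in $\Omega_h=T\Omega$ at distance at least $h\delta$ from its boundary. Divide the translation by $T\xi$ into $N:=\lceil4(|\xi'|+h)/(h\delta)\rceil$ equal steps $a$. Then $4|a|\le h\delta$, so Lemma \ref{translations} applies to each step, with $V=\Omega_h$. Summing and changing variables back, we bound the left-hand side of \eqref{key} by $CN\|\dd(F^h)\|_{\LL^2(\Omega)}\le CNh$. This proves the claim.

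As $\xi\to0$, the left-hand side of \eqref{key} tends to zero uniformly along the sequence, because only finitely many $h$ exceed any given positive number. By the Kolmogorov--Riesz theorem, a subsequence of $F^h$ converges in $\LL^2_{\rm loc}(\Omega)$ to some $R$. By \eqref{dist} and $|F^h|\le\sqrt3+\dd(F^h)$, the convergence holds in $\LL^2(\Omega)$, and $R\in\SO(3)$ a.e. In the limit, \eqref{key} becomes
\[
\|R(\cdot+\xi)-R\|_{\LL^2(K)}\le C|\xi'|/\delta .
\]
Taking $\xi'=0$ shows that $R$ is independent of $x_3$. Taking $\delta=1/8$ and letting $S$ exhaust $\omega$ shows that $R\in\WW^{1,2}(\omega,\R^{3\times3})$.

Finally, $\partial_3y^h=hF^h\ff\to0$. By Poincar\'e's inequality, $y^h$ minus its mean converges in $\WW^{1,2}$ to a map $y=y(x')$, and $\nabla'y$ consists of the first two columns of $R$. Hence $y\in\Wiso(\omega)$ and $R=(\nabla'y\,|\,\nu)$.
\end{proof}

The next lemma takes the place of the density of smooth isometries. For a function $f$ on $\R^2$, let $M_hf(x')$ be its mean over the disc $\Ball_h(x')$. The operator $M_h$ commutes with derivatives, and $M_hf\to f$ in $\WW^{1,2}(\R^2)$ for every $f$ in this space.

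\begin{lemma}\label{averaging}
Let $R\in\WW^{1,2}(\R^2,\R^{3\times3})$ satisfy $R\in\SO(3)$ a.e.\ in $\omega$. Then
\[
\frac{M_hR-R}h\to0\ \text{ in }\LL^2(\R^2),\qquad\quad
\dd(M_hR)+h|\nabla'M_hR|\to0\ \text{ uniformly in }\omega .
\]
\end{lemma}

\begin{proof}
We have $\|M_hf-f\|_{\LL^2}\le h\|\nabla'f\|_{\LL^2}$ for $f\in\WW^{1,2}(\R^2)$. For $f\in C^\infty_c(\R^2)$ the left-hand side is $O(h^2)$, because $M_h$ preserves affine functions. The first assertion follows by density.

Next, $\eta_h:=\sup_{x'}\|\nabla'R\|_{\LL^2(\Ball_h(x'))}\to0$ by absolute continuity of the integral. The Cauchy--Schwarz inequality gives $h|\nabla'M_hR|\le\eta_h$. Since $\omega$ is Lipschitz, $\omega\cap\Ball_h(x')$ has area at least $h^2/C$ for $x'\in\omega$ and $h\le1$. On this set $R\in\SO(3)$ a.e., so Poincar\'e's inequality gives
\[
\dd^2\big(M_hR(x')\big)\le\frac C{h^2}\int_{\Ball_h(x')}|R-M_hR(x')|^2\le C\eta_h^2 .\qedhere
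\]
\end{proof}

\begin{thm}[$\Gamma$-limit]\label{main}
Let $\{W^h\}$ be admissible and let $y\in\WW^{1,2}(\Omega,\R^3)$.

\smallskip
{\rm(i)} $\Gamma\text{-}\liminf$: if $y^h\rightharpoonup y$ weakly in $\WW^{1,2}(\Omega,\R^3)$, then
\[
\mathcal E^0(y)\le\liminf_{h\to0}h^{-2}\mathcal E^h(y^h).
\]

{\rm(ii)} $\Gamma\text{-}\limsup$: if \eqref{compat} holds, there are $y^h\to y$ strongly in $\WW^{1,2}(\Omega,\R^3)$ such that
\[
\mathcal E^0(y)=\lim_{h\to0}h^{-2}\mathcal E^h(y^h).
\]
\end{thm}

\begin{proof}
(i) $\Gamma\text{-}\liminf$. We may assume that the lower limit is finite, and pass to a sequence along which it is a limit. By Theorem \ref{compactness}, $y\in\Wiso(\omega)$ and, along a subsequence, $F^h:=\nabla_hy^h\to(\nabla'y\,|\,\nu)$ in $\LL^2$. Define the strain
\[
G^h:=\frac{\sqrt{(F^h)^\T F^h}-\I_3}h .
\]
By the polar decomposition, $h|G^h|$ is the distance of $F^h$ from the orthogonal group, so $h|G^h|\le\dd(F^h)$. By \eqref{dist} we may assume that $G^h\rightharpoonup G$ in $\LL^2(\Omega)$. Then
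\begin{equation}\label{metric}
\frac{(F^h)^\T F^h-\I_3}{2h}=G^h+\frac h2(G^h)^2\rightharpoonup G\qquad\text{in }\LL^1(\Omega).
\end{equation}

To identify $\check G$, fix $K$ as in \eqref{key} and a small $s\in\R$, and write $\tau f:=f(\cdot+s\ff)$. We have
\[
z^h:=\frac{\tau y^h-y^h}h=\int_0^sF^h(\cdot+t\ff)\,\ff\,\rmd t\ \to\ s\nu\qquad\text{in }\LL^2(K).
\]
By \eqref{key} with $\xi=s\ff$, the gradients $\nabla'z^h$ are bounded in $\LL^2(K)$, so they converge weakly to $s\nabla'\nu$. With $P^h:=\nabla'y^h$, consider the algebraic identity
\[
\frac{(\tau P^h)^\T\tau P^h-(P^h)^\T P^h}{2h}
=\bigg(\Big(\frac{\tau P^h+P^h}2\Big)^{\!\T}\nabla'z^h\bigg)_{\!\sym}.
\]
The left-hand side converges weakly to $\tau\check G-\check G$ by \eqref{metric}. On the right, $(\tau P^h+P^h)/2\to\nabla'y$ strongly in $\LL^2(K)$. Hence $\tau\check G-\check G=s{\rm A}_y$ in $K$. As this holds for every $K$ and all small $s$, there is a matrix field $D$ on $\omega$ with
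\begin{equation}\label{strain}
\check G(x)=D(x')+x_3{\rm A}_y(x')\qquad\text{for a.e.\ }x\in\Omega .
\end{equation}

Let $\chi_h$ be the characteristic function of $\{\dd(F^h)\le\sqrt h\}$. By \eqref{dist}, $\chi_h\to1$ in measure, so $\chi_h(G^h-B^h)\rightharpoonup G-B$ in $\LL^2$. Where $\chi_h=1$ and $h<1$ we have $\det F^h>0$, and frame indifference gives
\[
W^h(x,F^h)=W^h\big(x,U^h+h(G^h-B^h)\big),\qquad h|G^h-B^h|\le C\sqrt h .
\]
Elsewhere $W^h\ge0$. By \eqref{taylor} and the convexity of $Q_3$,
\[
\liminf_{h\to0}\frac{\mathcal E^h(y^h)}{h^2}
\ge\liminf_{h\to0}\frac12\int_\Omega Q_3\big(\chi_h(G^h-B^h)\big)\,\rmd x
\ge\frac12\int_\Omega Q_3(G-B)\,\rmd x .
\]
By \eqref{relax}, \eqref{strain} and \eqref{Qbar}, the last term is at least $\mathcal E^0(y)$.

\medskip

(ii) $\Gamma\text{-}\limsup$. If $y\notin\Wiso(\omega)$, part (i) shows that $y^h:=y$ will do. Let $y\in\Wiso(\omega)$. Extend $y$ to $\WW^{2,2}(\R^2,\R^3)$ and, separately, $\nu$ to $\WW^{1,2}(\R^2,\R^3)$. Then Lemma \ref{averaging} applies to $R:=(\nabla'y\,|\,\nu)$. Write $R_h:=M_hR=(\nabla'M_hy\,|\,M_h\nu)$. Given $w\in C^\infty_c(\R^2,\R^2)$ and $\varphi\in C^\infty(\overline\Omega,\R^3)$, set
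\begin{equation}\label{ansatz}
y^h:=M_hy+hR_h(\psi+h\varphi),\qquad\psi(x):=\big(w_1(x'),w_2(x'),x_3\big)^\T .
\end{equation}
The rescaled gradient is
\[
F^h:=\nabla_hy^h=R_h+h\big(\nabla'[R_h(\psi+h\varphi)]\ \big|\ R_h\partial_3\varphi\big).
\]
In particular $|F^h-R_h|\le Ch(|R_h|+|\nabla'R_h|)$. Lemma \ref{averaging} therefore gives $\dd(F^h)\to0$ uniformly in $\Omega$, and also
\[
Z^h:=\frac{F^h-R}h\ \to\ \big(\nabla'(R\psi)\ \big|\ R\partial_3\varphi\big)\qquad\text{in }\LL^2(\Omega).
\]
Thus $y^h\to y$ in $\WW^{1,2}(\Omega,\R^3)$, and in $\LL^2(\Omega)$ we have
\[
R^\T Z^h-B^h\to X_w+\partial_3\varphi\otimes\ff,\qquad X_w:=\big(R^\T\nabla'(R\psi)\ \big|\ 0\big)-B .
\]

By frame indifference, $W^h(x,F^h)=W^h\big(x,U^h+h(R^\T Z^h-B^h)\big)$. So \eqref{taylor} shows that $h^{-2}W^h(\cdot,F^h)$ converges in measure to $\frac12Q_3(X_w+\partial_3\varphi\otimes\ff)$. To dominate these functions, use instead a rotation $\tilde R$ nearest to $F^h(x)$. The quantity $|\tilde R^\T F^h-U^h|\le\dd(F^h)+Ch$ is uniformly small, so for small $h$ estimate \eqref{taylor} gives
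\[
h^{-2}W^h(x,F^h)\le Ch^{-2}\big(\dd^2(F^h)+h^2\big)\le C\big(|Z^h|^2+1\big).
\]
The right-hand side converges in $\LL^1(\Omega)$. By Vitali's theorem,
\begin{equation}\label{J}
\lim_{h\to0}\frac{\mathcal E^h(y^h)}{h^2}=J(w,\varphi):=\frac12\int_\Omega Q_3\big(X_w+\partial_3\varphi\otimes\ff\big)\,\rmd x .
\end{equation}

It remains to choose $w$ and $\varphi$. Formula \eqref{christoffel}, written for the isometry $y$, gives $\partial_{ij}y\cdot\partial_ky=0$ a.e.\ in $\omega$. Since $R\psi=(\nabla'y)w+x_3\nu$, it follows that $\check X_w=\nabla'w+x_3{\rm A}_y-\check B$. The fields $\partial_3\varphi$ are dense in $\LL^2(\Omega,\R^3)$, so they approximate the minimizer $\ell(X_w)$ of \eqref{relax}. For fixed $w$, we can thus bring $J(w,\varphi)$ arbitrarily close to
\[
\frac12\int_\Omega Q_2\big((\nabla'w)_\sym+x_3{\rm A}_y-\check B\big)\,\rmd x .
\]
By \eqref{compat} and Lemma \ref{airy} below, $(\nabla'w)_\sym$ can be taken arbitrarily close in $\LL^2(\omega)$ to $D_{\min}$, the minimizer in \eqref{Qbar}. Hence there are $w_n,\varphi_n$ with $J(w_n,\varphi_n)\to\mathcal E^0(y)$. Let $y^h_n$ be the corresponding maps \eqref{ansatz}. By \eqref{J}, the family $y^h_{n(h)}$ has the required properties if $n(h)\to\infty$ slowly enough.
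\end{proof}

The last step used the following weak form of the Saint-Venant compatibility theorem.

\begin{lemma}\label{airy}
Let $D\in\LL^2(\omega,\Sym(2))$, and suppose that the distribution $\curl(\curl D)=\partial_{22}D_{11}-2\partial_{12}D_{12}+\partial_{11}D_{22}$ vanishes in $\omega$. Then $D$ lies in the $\LL^2(\omega)$-closure of $\{(\nabla'w)_\sym:w\in C^\infty_c(\R^2,\R^2)\}$.
\end{lemma}

\begin{proof}
Let $\sigma\in\LL^2(\omega,\Sym(2))$ be orthogonal to this subspace. We must show that it is orthogonal to $D$. Extended by zero, $\sigma$ is symmetric and divergence-free in $\R^2$. Applying Poincar\'e's lemma twice gives $\sigma=\cof\nabla^2\phi$ with $\phi\in\WW^{2,2}_{\rm loc}(\R^2)$. Since $\omega$ is simply connected and Lipschitz, $\R^2\setminus\overline\omega$ is connected. Hence $\phi$ is affine there, and we may assume that it vanishes there. Then $\phi\in\WW^{2,2}_0(\omega)$, and so $\int_\omega D:\sigma=\langle\curl(\curl D),\phi\rangle=0$.
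\end{proof}

\section{Conclusions}\label{conclusions}

Theorems \ref{compactness} and \ref{main} contain Theorems 2.4 and 2.6 of \cite{ALL}. As in that paper, the spontaneous strain is only bounded and measurable, and the densities need not be of pre-stretch form and may be infinite away from $\SO(3)$. The assumption \cite[(2.1)]{ALL}, that the normal to $\partial\omega$ is continuous outside a closed set of zero length, served only to apply \cite{Hor} and has been dropped.

Condition \eqref{compat} and the simple connectedness of $\omega$ enter only through Lemma \ref{airy}. Part (i) of Theorem \ref{main} therefore holds on every bounded Lipschitz domain, and so does part (ii) whenever $D_{\min}$ is an $\LL^2$-limit of symmetrized gradients of fields in $\WW^{1,2}(\omega,\R^2)$. We have not treated the extension to arbitrary $D_{\min}$, which lies outside the theorem of \cite{ALL} and is proved in \cite{PG}.

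\end{document}
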